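\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Regularity without pressure near boundary]{Regularity criteria without pressure for very weak solutions of the Navier-Stokes equations near boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Kang showed that Caccioppoli's inequality fails for the Navier-Stokes equations at a no-slip boundary. We prove that it holds after a local Stokes flow is subtracted. We also prove that the regularity criteria of Serrin and of Escauriaza, Seregin and \v Sver\'ak hold up to any smooth no-slip boundary for very weak solutions, with no hypothesis on the pressure, the gradient or the energy. More generally, if a very weak solution is bounded in weak $L^3$, with arbitrarily large norm, then the points at which a time slice concentrates are dense in its singular set.
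\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be the half-space $\R^3_+$, a bounded domain with smooth boundary, or $\R^3$. For $z=(x,t)$ with $x\in\overline\Om$, put $\Om_r(x)=\Om\cap B_r(x)$ and $Q_r(z)=\Om_r(x)\times(t-r^2,t)$. We study the local problem
\begin{equation}\label{NS}
u_t-\De u+\na p=-\Div(u\otimes u),\qquad \Div u=0\quad\mbox{in }Q_R=Q_R(z_0),
\end{equation}
\begin{equation}\label{BC}
u=0\quad\mbox{on }(\pa\Om\cap B_R(x_0))\times(t_0-R^2,t_0).
\end{equation}
Nothing is prescribed on the rest of the boundary of $Q_R$. When $\Om$ is bounded, all radii are taken below a small number $r_\Om$.

For the heat equation, local regularity theory starts from Caccioppoli's inequality. Its analogue for \eqref{NS}, written at unit scale, is
\begin{equation}\label{Cacc}
\|\na u\|^2_{L^2(Q_{1/2})}\le c\big(\|u\|^2_{L^2(Q_1)}+\|u\|^3_{L^3(Q_1)}\big).
\end{equation}
Estimates of this kind hold in the interior for suitable weak solutions \cite{W}. Chang and Kang \cite{CK} proved that \eqref{Cacc} is false at a flat boundary. Earlier examples \cite{K2,SSv} show that a bounded flow can have unbounded normal derivative there. This raises the question of how much of the boundary regularity theory can be based on the velocity alone.

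In the interior, a solution with finite local energy and dissipation is regular if
\begin{equation}\label{LPS}
u\in L^q_tL^p_x,\qquad \frac2q+\frac3p\le1,\qquad 2<q<\infty
\end{equation}
(see \cite{Se,St}). Galdi \cite{G3} and Chen, Galdi, Poggi and Schikorra \cite{CGPS} recently gave versions of this criterion for distributional solutions. The endpoint $L^\infty_tL^3_x$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, and its extension to Lorentz spaces to Phuc \cite{P}.

At the boundary, \eqref{LPS} was treated in \cite{K1}, the space $L^\infty_tL^3_x$ in \cite{S1,AB}, and Lorentz spaces in \cite{B}. These results concern solutions in the energy class which either solve a global problem or have an integrable pressure. The recent theory of very weak solutions near curved boundaries in \cite{CLT} also assumes an integrable pressure in the no-slip case. Our first theorem needs none of these hypotheses. Very weak solutions are defined in Definition \ref{def}; they are merely square integrable, and the definition does not involve a pressure.

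\begin{theo}\label{T1}
Let $u$ be a very weak solution of \eqref{NS}-\eqref{BC}. Assume that in $Q_R$ either
\begin{itemize}
\item[(i)] \eqref{LPS} holds, or
\item[(ii)] $u\in L^\infty_tL^{3,\ell}_x$ for some $\ell<\infty$, in which case we put $q=\infty$.
\end{itemize}
Then $u\in L^q_tL^\infty_x(Q_\rho)$ for every $\rho<R$. If $\Om=\R^3_+$, the same is true of all tangential derivatives $\na'^ku$. If $\Om=\R^3$, it is true of all spatial derivatives.
\end{theo}

Case (ii) includes $L^\infty_tL^3_x$. It follows from a statement in the larger space $L^{3,\infty}$, that is, weak $L^3$. Let
\[
Q^*=(\overline\Om\cap B_R(x_0))\times(t_0-R^2,t_0].
\]
The singular set $S\subset Q^*$ consists of the points that have no relative neighborhood on which $u$ is essentially bounded. A local solution need not be even weakly continuous in time. However, if $u\in L^\infty_tL^{3,\infty}_x$, then $u=v+w$, where $w$ is locally bounded in $Q^*$ and $v$ is continuous in time with values in $L^2$ (see \eqref{split}). Hence the concentration
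\[
\theta(x,t)=\limsup_{r\to0}\frac1r\int_{\Om_r(x)}|v(y,t)|^2dy
\]
is defined at every point of $Q^*$ and does not depend on the splitting. For almost every $t$ one may write $u$ in place of $v$. Clearly $\theta=0$ outside $S$.

\begin{theo}\label{T2}
For every $M<\infty$ there is $\ep=\ep(M,\Om)>0$ with the following property. If $u$ is a very weak solution of \eqref{NS}-\eqref{BC} with $\|u\|_{L^\infty_tL^{3,\infty}_x(Q_R)}\le M$, then the set $\{\theta>\ep\}$ is dense in $S$. In particular, $u$ is locally bounded in $Q^*$ if and only if $\theta\le\ep$ everywhere.
\end{theo}

Solutions with large norm in $L^\infty_tL^{3,\infty}_x$ were studied in \cite{CWY,S2} under energy and pressure hypotheses. For very weak solutions we are not aware of Theorem \ref{T2} even in the interior. Its proof uses the following substitute for \eqref{Cacc}.

\begin{theo}\label{T3}
Let $u\in L^4(Q_R)$ be a very weak solution of \eqref{NS}-\eqref{BC}, and put $Y=R^{-1/2}\|u\|_{L^4_tL^3_x(Q_R)}$. Then there is a very weak solution $w$ of the unforced Stokes equations in $Q_R$, with the no-slip condition, such that
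\[
R^{\frac12}\|w\|_{L^4_tL^\infty_x(Q_{R/2})}\le c(Y+Y^2),\qquad
R^{-\frac12}\|\na(u-w)\|_{L^2(Q_{R/2})}\le c(Y^2+Y^3).
\]
\end{theo}

The shear flows of \cite{SSv} show the limits of Theorem \ref{T1}. They have the form $u=(a(t)-f(x_3,t),0,0)$, where $f$ is caloric and $f(0,t)=a(t)$. Since $a\in L^q$ is arbitrary, no integrability in time can be gained. The choice $f=e^{-kx_3}\cos(2k^2t-kx_3)$, $k\to\infty$, shows that $\|u\|_\infty$ controls neither $\|\na u\|_{L^2}$ nor any H\"older norm in $x_3$. We do not expect a bound in weak $L^3$ alone to give regularity, in view of the discretely self-similar blow-up announced by Alp\"oge and Buckmaster (as reported in \cite{LR}). We do not decide whether a smooth flow can develop a singularity on the wall.

Here is an outline of the proofs. A local Stokes flow is bounded in space, with the time integrability that it already has. A Neumann series on shrinking cylinders transfers this property to solutions of \eqref{NS} with small critical norm, which gives case (i). For Theorem \ref{T3} we use a divergence free test function. The resulting term with a time derivative cannot be estimated for $u$. It can be estimated for $u-w$, which has half a time derivative. For Theorem \ref{T2}, Baire's theorem gives a portion of $S$ on which the time slices are uniformly small. Blow-up limits along that portion vanish at a closed set of times and are locally in $L^4$ at the other times. Forward and backward uniqueness show that they are zero.

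Section \ref{s2} contains definitions and linear estimates. Section \ref{s3} treats small critical norms, and Section \ref{s4} contains Theorem \ref{T3} and its consequences. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}. The local estimate for the Stokes equations is proved in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

We write $L^aL^s$ for $L^a_tL^s_x$, $\|\cdot\|_s$ for the norm in $L^s_x$, and $\|f\|_{3,\infty}=\sup_\lambda\lambda|\{|f|>\lambda\}|^{1/3}$. Constants $c$ may depend on $\Om$ and on the exponents, but not on the center or radius of a cylinder. We often rescale a radius to $1$, replacing $\Om$ by a dilate. The number $r_\Om$ is chosen so that the rescaled sets $\Om_r(x)$ are uniformly Lipschitz and their part of $\pa\Om$ is nearly flat. If $\Om=\R^3$, every direction is called tangential.

\begin{defin}\label{def}
Let $Q=(\Om\cap B)\times I$, where $B$ is an open ball and $I$ an open interval, and let $F\in L^1(Q)$. A field $w\in L^1(Q)$ is a very weak solution of the Stokes equations with force $\Div F$ and the no-slip condition if
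\[
\int_Qw\cdot(\varphi_t+\De\varphi)=\int_QF:\na\varphi,\qquad\int_Qw\cdot\na\xi=0
\]
for all $\varphi,\xi\in C_c^\infty(B\times I)$ with $\Div\varphi=0$ in $\Om$ and $\varphi=0$ on $\pa\Om$. If $F=0$, we call $w$ a Stokes flow in $Q$. A field $u\in L^2(Q)$ is a very weak solution of \eqref{NS}-\eqref{BC} if these identities hold with $w=u$ and $F=-u\otimes u$.
\end{defin}

From now on, a \emph{solution} means a very weak solution of \eqref{NS}-\eqref{BC}. If $\|f\|_{3,\infty}\le M$, we have the elementary inequalities
\begin{equation}\label{int1}
\|f\|_{5/2}\le cM^{\frac35}\|f\|_2^{\frac25},\quad
\|f\|_{8/3}\le cM^{\frac34}\|f\|_2^{\frac14},\quad
\|f\|_4^2\le cM\|f\|_6,
\end{equation}
\begin{equation}\label{int2}
\int_{B_r}|f|^2\le cM^2r,\quad
\int_{|f|>\lambda}|f|^2\le\frac{cM^3}\lambda,\quad
\int_{|f|\le\lambda}|f|^4\le cM^3\lambda .
\end{equation}

Let $\mathbb P$ be the Helmholtz projection and $A$ the Stokes operator of $\Om$. Put $K(\tau)=e^{-\tau A}\mathbb P\Div$, defined by duality. For $F$ with bounded support in time, set
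\[
\cS F(t)=\int_{-\infty}^tK(t-\tau)F(\tau)\,d\tau .
\]
This is a very weak solution in $\Om\times\R$ with force $\Div F$. We recall the following estimates (see \cite{BM,GS,GGS}). All of them are invariant under dilation.

\begin{prop}\label{known}
Let $1<a,s<\infty$ and $s\le\sigma\le\infty$. Then
\begin{equation}\label{semi}
\|K(\tau)F\|_\sigma+\tau^{\frac12}\|\na K(\tau)F\|_\sigma+\tau\|K'(\tau)F\|_\sigma
\le c\tau^{-\frac12-\frac32(\frac1s-\frac1\sigma)}\|F\|_s,
\end{equation}
\begin{equation}\label{max}
\|\na\cS F\|_{L^aL^s}+\||D_t|^{\frac12}\cS F\|_{L^aL^s}\le c\|F\|_{L^aL^s}.
\end{equation}
The solution of $\varphi_t+A\varphi=\mathbb Pf$ with zero initial value satisfies $\|A\varphi\|_{L^aL^s}\le c\|f\|_{L^aL^s}$.
\end{prop}

We need two consequences. Let $[b]=\sup_{x,\rho}\rho^{-1/5}\|b\|_{L^{5/2}(\Om\cap B_\rho(x))}$, which is a critical Morrey norm.

\begin{lemm}\label{conseq}
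\textup{(a)} For $s=2$ and $s=12$,
\[
\|\cS(b\otimes U)\|_{L^{12}L^s}\le c\operatorname*{ess\,sup}_t\,[b(t)]\,\|U\|_{L^{12}L^s}.
\]
\textup{(b)} Let $\|u\|_{L^\infty L^{3,\infty}(Q_1)}\le M$, and extend $v=-\cS(1_{Q_1}u\otimes u)$ by zero outside $\Om$. Then $\|v(t)\|_2\le cM^2$ and
\begin{equation}\label{mod}
\|v(\cdot+h,t+\delta)-v(\cdot,t)\|_{L^2(\R^3)}\le cM^2\big(|h|^{\frac12}+|\delta|^{\frac14}\big).
\end{equation}
\end{lemm}

\begin{proof}
(a) The Fefferman-Phong inequality \cite{CF} states that $\|bg\|_{s'}\le c[b]\|\na g\|_{s'}$ in $\R^3$ for $1<s'<5/2$. Applied to an extension of $\na\varphi$, it gives $\||b||\na\varphi|\|_{s'}\le c[b]\|A\varphi\|_{s'}$. If $\varphi$ solves the backward Stokes problem with force $f$, then $\int\cS F\cdot f=-\int F:\na\varphi$. The claim follows from the last statement of Proposition \ref{known}.

(b) By interpolation, \eqref{semi} holds with $\sigma=2$ and with $L^{3/2,\infty}$ in place of $L^s$. The power of $\tau$ is then $-3/4$. This gives the first bound. It also bounds the left side of \eqref{mod} by
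\[
cM^2\int_0^\infty\tau^{-\frac34}\min\big(1,|h|\tau^{-\frac12}+|\delta|\tau^{-1}\big)\,d\tau ,
\]
which has the stated size.
\end{proof}

The next estimate contains no pressure. Its proof is given in Appendix \ref{app}.

\begin{prop}\label{local}
Let $1<a\le\infty$ and $0<\rho<r$. Every Stokes flow $w\in L^aL^2(Q_r)$ satisfies
\[
\|w\|_{L^aL^\infty(Q_\rho)}\le cr^{-\frac32}\Big(\frac r{r-\rho}\Big)^7\|w\|_{L^aL^2(Q_r)}.
\]
If $\Om=\R^3_+$ or $\R^3$, then also $\|\na'^kw\|_{L^aL^\infty(Q_\rho)}\le c(k,\rho,r)\|w\|_{L^aL^2(Q_r)}$.
\end{prop}

If $u$ is a solution and $v$ is as in Lemma \ref{conseq}(b), then $u-v$ is a Stokes flow in $Q_1$. Hence
\begin{equation}\label{split}
u=v+w,\qquad v\in C(\R;L^2),\qquad\|w\|_{L^\infty(Q_\rho)}\le c(M,\rho)\quad(\rho<1).
\end{equation}

Finally we recall two results of \cite[Theorems 4.1 and 5.1]{ESS}.

\begin{prop}\label{ESS}
Let $\omega$, $\omega_t$, $\na\omega$ and $\na^2\omega$ be bounded in $D\times(t_1,t_2)$, and assume $|\omega_t-\De\omega|\le c(|\omega|+|\na\omega|)$ there.
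\begin{itemize}
\item[(a)] If $D$ is a half-space and $\omega(\cdot,t_2)=0$, then $\omega=0$.
\item[(b)] If $D$ is a ball with center $x$ and $\omega$ vanishes to infinite order in space and time at $(x,t_2)$, then $\omega(\cdot,t_2)=0$ in $D$.
\end{itemize}
\end{prop}

\section{Navier-Stokes equations with small critical norm}\label{s3}

Multiplying $u$ by a cutoff function would bring in the pressure. The following lemma localizes by cutting off only the nonlinear term.

\begin{lemm}\label{neumann}
Let $1<a<\infty$, $2\le\sigma\le\infty$, $X=L^aL^2(Q_1)$ and $X_1=L^aL^\sigma(Q_1)$. Let $u\in X$ be a solution in $Q_1$. Suppose that $TU=-\cS(1_{Q_1}u\otimes U)$ has norm at most $1/2$ on $X$ and on $X_1$. Then
\[
\|u\|_{L^aL^\sigma(Q_{1/2})}\le c\|u\|_X .
\]
\end{lemm}

\begin{proof}
Let $r_k=\frac12+\frac1{2k}$, and let $1_k$ be the characteristic function of $Q_{r_k}$. Define
\[
U_0=u,\qquad U_k=T(1_kU_{k-1}),\qquad D_k=U_{k-1}-U_k .
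\]
Then $\|U_k\|_X\le2^{-k}\|u\|_X$, so $u=\sum_{k\ge1}D_k$ in $X$. The field $D_1$ is a Stokes flow in $Q_1$, and
\[
D_{k+1}=T\big((1_k-1_{k+1})U_{k-1}\big)+T(1_{k+1}D_k).
\]
The first term on the right is a Stokes flow in $Q_{r_{k+1}}$. Put $d_k=\|1_{k+1}D_k\|_{X_1}$. Proposition \ref{local} gives
\[
d_1\le c\|u\|_X,\qquad d_{k+1}\le ck^{14}2^{-k}\|u\|_X+\tfrac12d_k .
\]
Therefore $\sum d_k\le c\|u\|_X$.
\end{proof}

\begin{prop}\label{small}
Let $u$ be a solution in $Q_1$.
\begin{itemize}
\item[(a)] Let $2<q<\infty$ and $2/q+3/p=1$. If $\|u\|_{L^qL^p(Q_1)}$ is small enough, then $u\in L^qL^\infty(Q_{1/2})$.
\item[(b)] There is $\ep_0>0$ such that, if $[1_{\Om_1}u(t)]\le\ep_0$ for almost every $t$, then $|u|\le c$ in $Q_{1/4}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $\sigma=2$ and $\sigma=\infty$, we use \eqref{semi} with $1/s=1/p+1/\sigma$ to get
\[
\|TU(t)\|_\sigma\le c\int^t(t-\tau)^{-1+\frac1q}\|u(\tau)\|_p\|U(\tau)\|_\sigma\,d\tau .
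\]
Since $q>2$, this convolution maps $L^{q/2}$ to $L^q$. So Lemma \ref{neumann} applies with $a=q$ and $\sigma=\infty$.

(b) Lemmas \ref{conseq}(a) and \ref{neumann} give $\|u\|_{L^{12}(Q_{1/2})}\le c$. By \eqref{semi} with $s=6$ and $\sigma=\infty$, the field $v=-\cS(1_{Q_{1/2}}u\otimes u)$ is bounded, because $\tau^{-3/4}\in L^{6/5}(0,1)$. The Stokes flow $u-v$ is bounded in $L^\infty L^2(Q_{1/2})$. Proposition \ref{local} with $a=\infty$ completes the proof.
\end{proof}

\begin{prop}\label{tang}
Let $\Om=\R^3_+$ or $\R^3$, and let $2<q\le\infty$. If $u\in L^qL^\infty(Q_1)$ is a solution, then $\na'^ku\in L^qL^\infty(Q_\rho)$ for all $k$ and all $\rho<1$. The norm is bounded in terms of $k$, $\rho$, $q$ and $\|u\|_{L^qL^\infty(Q_1)}$.
\end{prop}

\begin{proof}
Let $\delta_h$ denote the difference in a tangential direction $h$. For $\beta>0$ let $\Lambda^\beta$ be the algebra with norm $\|f\|_\infty+\sup_h|h|^{-\beta}\|\delta_h^mf\|_\infty$, where $m>\beta$ is an integer. For $\beta=0$ put $\Lambda^0=L^\infty$ and $m=0$. Fix $s<\infty$ and $\alpha\in(0,1)$ with
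\[
\gamma=\frac12+\frac3{2s}+\frac\alpha2<1-\frac1q .
\]
By \eqref{semi}, $\|\delta_hK(\tau)F\|_\infty\le c|h|^\alpha\tau^{-\gamma}\|F\|_s$.

Suppose that $\eta u\in L^q\Lambda^\beta$ for every smooth $\eta$ that vanishes in $Q_1\setminus Q_\rho$ for some $\rho<1$. This holds for $\beta=0$. The tensor $F=-\eta^2u\otimes u$ has bounded support, so $\|\delta_h^mF\|_s\le c|h|^\beta\|\eta u\|^2_{\Lambda^\beta}$. Since $K$ commutes with $\delta_h$ and $\tau^{-\gamma}\in L^{q'}(0,1)$, Young's inequality gives $\cS F\in L^q\Lambda^{\beta+\alpha}$ on the time interval of $Q_1$. The field $u-\cS F$ is a Stokes flow where $\eta=1$, and Proposition \ref{local} bounds its tangential derivatives. Thus the assumption holds with $\beta+\alpha$ in place of $\beta$, and we iterate.
\end{proof}

For a solution $u$ we put
\[
C(z,r)=\frac1{r^3}\int_{Q_r(z)}|u|^2 .
\]

\begin{prop}\label{allscales}
For every $M$ there is $\ep_1(M)>0$ with the following property. Let $u$ be a solution in $Q_1$ with $\|u\|_{L^\infty L^{3,\infty}}\le M$. If $C(z,r)\le\ep_1$ for all $z\in Q_{1/2}$ and $r\le1/4$, then $|u|\le c(M)$ in $Q_{1/4}$.
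\end{prop}

\begin{proof}
We use \eqref{split}. Let $\delta\in(0,1)$ and $r\le1/4$. Compare $v(t)$ with $v(\tau)$ by \eqref{mod}, and average over $\tau\in(t-\delta r^2,t)$. For almost every $t$ and all $x$ with $(x,t)\in Q_{1/2}$, we obtain
\[
\frac1r\int_{\Om_r(x)}|u(t)|^2\le c\Big(\frac{\ep_1}\delta+M^4\delta^{\frac12}+c(M)r^2\Big).
\]
We choose first $\delta$, and then $\ep_1$ and $\kappa$, so that the right side is as small as we wish for $r\le2\kappa$. By \eqref{int1}, the hypothesis of Proposition \ref{small}(b) then holds, after scaling, in $Q_\kappa(z)$ for every $z\in\overline{Q_{1/4}}$.
\end{proof}

\section{Caccioppoli's inequality modulo Stokes flows}\label{s4}

Theorem \ref{T3} is the case $r=1$, $\rho=1/2$ of the next proposition. In this section the top time of $Q_1$ is $0$. The letter $\Gamma$ denotes quantities of the form $c(r-\rho)^{-m}$ with an absolute exponent $m$.

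\begin{prop}\label{cacc}
Let $1/2\le\rho<r\le1$, and let $u\in L^4(Q_r)$ be a solution. Put
\[
F=-1_{Q_r}u\otimes u,\qquad v=\cS F,\qquad w=u-v,\qquad Y=\|u\|_{L^4L^3(Q_r)}.
\]
Then $\|v\|_{L^4L^2}\le cY^2$, and
\[
\|w\|_{L^4L^\infty(Q_\rho)}\le\Gamma(Y+Y^2),\qquad\|\na v\|_{L^2(Q_\rho)}\le\Gamma(Y^2+Y^3).
\]
\end{prop}

\begin{proof}
We have $\|F\|_{L^2L^{3/2}}\le Y^2$. By \eqref{semi}, \eqref{max} and the inequalities of Sobolev and Hardy-Littlewood-Sobolev, on $\Om\times\R$,
\begin{equation}\label{glob}
\|\na v\|_{L^2L^{3/2}}+\||D_t|^{\frac12}v\|_{L^2L^{3/2}}+\|v\|_{L^2L^3}+\|v\|_{L^4L^2}\le cY^2 .
\end{equation}
Let $\rho'=(\rho+r)/2$. Since $w$ is a Stokes flow in $Q_r$, Proposition \ref{local} gives
\begin{equation}\label{wb}
\|w\|_{L^4L^\infty(Q_{\rho'})}\le\Gamma(Y+Y^2).
\end{equation}

By \eqref{semi}, $\|v(t)\|_{3/2}$ is bounded by $cY^2$ in $L^2(-1,2)$ and in $L^\infty(2,\infty)$. For $\chi\in C_c^\infty(-1,1)$, the commutator of $\chi$ and $|D_t|^{1/2}$ has kernel $c(\chi(t)-\chi(\tau))|t-\tau|^{-3/2}$. Hence
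\begin{equation}\label{half}
\||D_t|^{\frac12}(\chi v)\|_{L^2L^{3/2}}\le c\|\chi\|_{C^1}Y^2 .
\end{equation}

Take a cutoff $\eta=\eta_1(x)\eta_2(t)$ that equals $1$ on $Q_\rho$ and is supported in $B_{\rho'}\times(-\rho'^2,1)$. Let $\mathcal B$ be Bogovskii's right inverse of the divergence on $\Om_1$, which maps $L^s$ functions of mean zero to $W_0^{1,s}$ \cite[Chapter III]{G1}. Put
\[
E=\mathcal B(\na\eta^2\cdot v),\qquad\varphi=\eta^2v-E .
\]
By \eqref{glob}, \eqref{half} and the embedding $W_0^{1,3/2}\subset L^3$,
\begin{equation}\label{Eb}
\|\na E\|_{L^2L^3}+\||D_t|^{\frac12}E\|_{L^2L^3}\le\Gamma Y^2 .
\end{equation}
Since $F\in L^2$, the field $v$ is the energy solution of its Stokes problem. The field $\varphi$ is divergence free and lies in $L^2H_0^1$. Therefore
\[
\int_\R\langle v_t,\varphi\rangle+\int\na v:\na\varphi=-\int F:\na\varphi .
\]
If $v$ is mollified in time, both in $v_t$ and in $\varphi$, the first term equals $-\int\eta\eta_t|v|^2-\int v_t\cdot E$. In the last integral we move half of the time derivative onto $E$. The Hilbert transform is bounded on $L^2(\R;L^3)$, so \eqref{glob} and \eqref{Eb} bound the first term by $\Gamma Y^4$. This bound survives when the mollification is removed.

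The terms containing $\na\eta$ or $\na E$ are products of a factor in $L^2L^{3/2}$ and a factor in $L^2L^3$. They are also bounded by $\Gamma Y^4$. Thus
\[
\int\eta^2|\na v|^2\le\Gamma Y^4+\Big|\int_{Q_r}\eta^2(u\cdot\na v)\cdot v\Big|+\Big|\int_{Q_r}\eta^2(u\cdot\na v)\cdot w\Big| .
\]
By density we may take $\xi=\eta^2|v|^2$ in Definition \ref{def}, for almost every $t$. Since $|v|\le|u|+|w|$, the middle term is at most
\[
\Gamma\int_{Q_{\rho'}}|u||v|^2\le\Gamma\int_{Q_{\rho'}}\big(|u|^2|v|+|u||w||v|\big)\le\Gamma(Y^4+Y^5).
\]
By \eqref{wb}, the last term is at most $\Gamma Y(Y+Y^2)\|\eta\na v\|_{L^2}$. Young's inequality completes the proof.
\end{proof}

\begin{prop}\label{epsreg}
Let $u\in L^4(Q_1)$ be a solution with $\|u\|_{L^\infty L^{3,\infty}(Q_1)}\le M$.
\begin{itemize}
\item[(a)] We have $\|u\|_{L^4(Q_{1/2})}\le c(M)$.
\item[(b)] There is $\ep_2(M)>0$ such that, if $\int_{Q_1}|u|^2\le\ep_2$, then $C(z,r)\le\ep_1(M)$ for all $z\in\overline{Q_{1/4}}$ and $r\le1/4$. Consequently $|u|\le c(M)$ in $Q_{1/16}$.
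\end{itemize}
\end{prop}

\begin{proof}
(a) Put $N(r)=\|u\|_{L^4(Q_r)}$. H\"older's inequality gives
\begin{equation}\label{Y}
\|u\|^3_{L^4L^3(Q_r)}\le N(r)\|u\|^2_{L^4L^{8/3}(Q_1)}\le cM^2N(r).
\end{equation}
By \eqref{int1}, Sobolev's inequality and Proposition \ref{cacc}, for $1/2\le\rho<r\le1$,
\[
N(\rho)^2\le cM\|u\|_{L^2L^6(Q_\rho)}\le M\Gamma(1+Y^3)\le c(M)\Gamma(1+N(r)).
\]
Hence $N(\rho)\le\frac12N(r)+c(M)\Gamma$. Since $N(1)<\infty$, the usual iteration gives (a).

(b) Put $Y(z,r)=r^{-1/2}\|u\|_{L^4L^3(Q_r(z))}$, so that $C(z,r)\le cY(z,r)^2$. We claim that, if $Y(z,r)\le1$ and $\kappa\le1/2$, then
\begin{equation}\label{decay}
Y(z,\kappa r)\le c\kappa^{\frac12}Y(z,r)+c(M)\kappa^{-\frac12}Y(z,r)^{\frac43}.
\end{equation}
Rescale to $r=1$ and apply Proposition \ref{cacc} with $\rho=1/2$. The contribution of $w$ to $Y(z,\kappa)$ is at most $c\kappa^{1/2}Y$. By \eqref{split}, $v$ is bounded by $c(M)$ in $L^\infty L^{3,\infty}(Q_{1/2})$. Also $\|v\|_{L^2L^6(Q_{1/2})}\le cY^2$. So \eqref{int1} gives $\|v\|_{L^4(Q_{1/2})}\le c(M)Y$, and
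\[
\|v\|_{L^4L^3(Q_{1/2})}\le\|v\|_{L^4L^2}^{\frac13}\|v\|_{L^4(Q_{1/2})}^{\frac23}\le c(M)Y^{\frac43}.
\]
This proves \eqref{decay}.

Fix $\kappa$ with $c\kappa^{1/2}\le1/2$. By \eqref{int1}, $\|u\|^4_{L^4L^{8/3}(Q_1)}\le cM^3\ep_2^{1/2}$. By (a) and the first inequality in \eqref{Y}, $Y(z,1/4)$ is therefore as small as we wish for all $z\in\overline{Q_{1/4}}$. Then \eqref{decay} shows that $Y(z,\kappa^j/4)$ does not increase with $j$. This gives the bound on $C(z,r)$. The last assertion is Proposition \ref{allscales}, applied in $Q_{1/4}$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s5}

\subsection{Solutions that vanish at one time}

The next lemma combines the counting argument of \cite{CWY,S2}, the energy identity for $L^4$ solutions (compare \cite{G2}), and the backward uniqueness method of \cite{ESS}.

\begin{lemm}\label{liouville}
Let $\Om=\R^3_+$ or $\R^3$, and let $J=(\alpha,\beta)$. Let $u\in L^4_{\rm loc}(\overline\Om\times J)$ be a solution in every cylinder of $\Om\times J$. Assume that $u\in C(\overline J;L^2_{\rm loc}(\overline\Om))$ and that $\|u(t)\|_{3,\infty}\le M$ for all $t$. If $u$ vanishes at a finite endpoint of $J$, then $u=0$.
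\end{lemm}

\begin{proof}
We consider cylinders whose time intervals are compactly contained in $J$. Call $Q_r(z)$ bad if $C(z,r)>\ep_2(M)$. If it is not bad, then $|u|\le c(M)/r$ in $Q_{r/16}(z)$ by Proposition \ref{epsreg}(b). If it is bad, then for a small $\lambda=\lambda(M)>0$,
\begin{equation}\label{bad}
\int_{Q_r(z)\cap\{|u|>\lambda/r\}}|u|^2\ge\tfrac12\ep_2r^3 .
\end{equation}
By \eqref{int2}, a family of cylinders of radius $r$ with a common top time and bounded overlap therefore has at most $c(M)$ bad members.

\emph{The case $u(\alpha)=0$.} Let $t\in J$ and $r=\frac12\sqrt{t-\alpha}$. Cover $\Om$ by sets $\Om_{r/16}(x_i)$ such that the cylinders $Q_r(x_i,t)$ have bounded overlap. We use Proposition \ref{epsreg}(a) on the bad cylinders, and the last inequality of \eqref{int2} on the union of the remaining sets $Q_{r/16}(x_i,t)$. This gives
\[
\int_{t-r^2/256}^t\int_\Om|u|^4\le c(M)r .
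\]
Summing a geometric series, we find $u\in L^4(\Om\times(\alpha,t))$.

Extend $u$ by zero to times before $\alpha$. Then $w=u+\cS(1_{(\alpha,t)}u\otimes u)$ is a Stokes flow in $\Om\times(-\infty,t)$. Its norm in $L^\infty L^2(Q_L(0,t))$ is $O(L^{1/2})$ as $L\to\infty$, so $w=0$ by Proposition \ref{local}. Thus $u$ is the energy solution with zero data and force $-\Div(u\otimes u)$, and
\[
\tfrac12\|u(t)\|_2^2+\int_\alpha^t\|\na u\|_2^2=\int_\alpha^t\int_\Om u\otimes u:\na u=0 .
\]

\emph{The case $u(\beta)=0$.} Fix $t_1\in J$ and $r>0$ with $t_1-r^2\in J$. By \eqref{int2}, the function $|u|^21_{\{|u|>\lambda/r\}}$ is integrable over $\Om\times(t_1-r^2,\beta)$. By \eqref{bad}, there is $L$ such that $Q_r(x,t)$ is not bad for $|x|\ge L$ and $t_1\le t<\beta$. By the interior case of Proposition \ref{tang}, all spatial derivatives of $u$ are bounded in $\{x_3>L+1\}\times(t_1,\beta)$. There $\omega=\curl u$ satisfies
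\begin{equation}\label{vort}
\omega_t-\De\omega=\omega\cdot\na u-u\cdot\na\omega ,
\end{equation}
and so it vanishes in that region by Proposition \ref{ESS}(a).

Fix $t\in(t_1,\beta)$. Let $\Sigma$ be the set of $x\in\Om$ for which $Q_r(x,t)$ is bad for all small $r$. By the count above, $\Sigma$ is finite. For $x\in\Om\setminus\Sigma$, all spatial derivatives of $u$ are bounded in some cylinder with top center $(x,t)$. Suppose that $\omega(\cdot,t)$ vanishes to infinite order at such an $x$. Differentiating \eqref{vort} gives
\[
|\pa_\tau\na^k\omega(x,\tau)|\le c_k\sum_{j\le k+2}|\na^j\omega(x,\tau)| .
\]
By induction on $m$, $\na^k\omega(x,\tau)=O((t-\tau)^m)$ for all $k$ and $m$. Proposition \ref{ESS}(b) then shows that $\omega(\cdot,t)=0$ near $x$. Since $\Om\setminus\Sigma$ is connected, $\omega(\cdot,t)=0$ there. Since $u(t)\in L^2_{\rm loc}$, we have $\curl u(t)=0$ in all of $\Om$.

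The field $u(t)$ is also divergence free, with zero normal trace if $\Om=\R^3_+$. After reflection in that case, it is harmonic in $\R^3$. It belongs to $L^{3,\infty}$, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We write $u=v+w$ as in \eqref{split}, rescaled to $Q_R$. For $z=(x,t)$ put
\[
\widetilde C(z,r)=\frac1{r^3}\int_{t-r^2}^{\min(t+r^2,t_0)}\int_{\Om_r(x)}|u|^2 .
\]

\begin{lemm}\label{compact}
For all $M,\delta>0$ there is $\ep_3>0$ with the following property. Let $u$ be as in Theorem \ref{T2}. Suppose that, for a relatively open set $\cO\subset Q^*$ and some $r_0>0$,
\begin{equation}\label{H}
\int_{\Om_r(x)}|v(t)|^2\le\ep_3r\qquad\mbox{for all }(x,t)\in S\cap\cO,\ r\le r_0 .
\end{equation}
Then for every compact $\mathcal K\subset\cO$ there is $r_1>0$ such that $\widetilde C(z,r)\le\delta$ for all $z\in S\cap\mathcal K$ and $r\le r_1$.
\end{lemm}

\begin{proof}
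Suppose not. For each $k$ there is then a solution satisfying \eqref{H} with $\ep_3=1/k$, together with a compact set $\mathcal K$, such that $\widetilde C(z,r)>\delta$ for some $z\in S\cap\mathcal K$ and arbitrarily small $r$. Take such a pair with $r\le1/k$, and rescale by $u\mapsto ru(x+r\,\cdot,t+r^2\cdot)$.

If $r$ is small enough, we obtain a solution $u_k=v_k+w_k$ in $(\Om^k\cap B_k)\times(-k^2,T_k)$, where $\Om^k=(\Om-x)/r$ and $T_k=\min(1,(t_0-t)/r^2)$, with the following properties:
\begin{itemize}
\item $\|u_k\|_{L^\infty L^{3,\infty}}\le M$ and $|w_k|\le1/k$;
\item $v_k$ satisfies \eqref{mod}, which is invariant under scaling;
\item $(0,0)$ is singular, and every singular point $(y,\tau)$ satisfies
\begin{equation}\label{Hk}
\int_{B_\rho(y)}|v_k(\tau)|^2\le\frac\rho k\qquad\mbox{for }\rho\le k;
\end{equation}
\item $\int_{-1}^{T_k}\int_{\Om^k\cap B_1}|u_k|^2>\delta$.
\end{itemize}
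Along a subsequence, $T_k\to T$ and $\Om^k$ converges locally smoothly to $\R^3$ or to a half-space. By \eqref{mod}, we may also assume that $v_k\to U$ in $L^2_{\rm loc}(\R^3)$, locally uniformly in time. The limit is a solution in the limit domain for $\tau<T$. Indeed, test fields for a half-space can be pushed forward to $\Om^k$ by volume preserving maps $(y',y_3)\mapsto(y',y_3+h_k(y'))$ with $h_k\to0$ smoothly. Moreover $\|U(\tau)\|_{3,\infty}\le M$ for $\tau\le T$, and $U\ne0$ in $B_1\times(-1,T)$.

Let $Z=\{\tau\le T:U(\tau)=0\}$, which is closed. If singular points of $u_k$ accumulate at $(y,\tau)$, then $\tau\in Z$ by \eqref{Hk}. In particular $0\in Z$. Let $J$ be a component of $(-\infty,T)\setminus Z$. A compact subset of $\R^3\times J$ contains no singular point of $u_k$ for large $k$. So Proposition \ref{epsreg}(a) applies to $u_k$ there, and $U$ is locally in $L^4$, up to the boundary, for times in $J$. Since $0\in Z$, one endpoint of $J$ lies in $Z$. Lemma \ref{liouville} gives $U=0$ on $J$. Hence $U=0$ for all $\tau<T$, a contradiction.
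\end{proof}

Choose $\delta=9^{-3}\min(\ep_1(M),\ep_2(M))$ and $\ep=\ep_3/2$. Suppose that a relatively open set $\cO_0\subset Q^*$ meets $S$ and that $\theta\le\ep$ in $\cO_0$. The locally compact space $S\cap\cO_0$ is the union of the sets
\[
S_j=\Big\{(x,t)\in S\cap\cO_0:\ \int_{\Om_r(x)}|v(t)|^2\le\ep_3r\ \mbox{ for all }r\le1/j\Big\}.
\]
They are relatively closed, because $v\in C(\R;L^2)$. By Baire's theorem, \eqref{H} holds in some relatively open set $\cO$ containing a point $z_*=(x_*,t_*)\in S$. We apply Lemma \ref{compact} with a compact neighborhood $\mathcal K$ of $z_*$.

Let $z=(x,t)\in Q^*$ be close to $z_*$, and let $r$ be small. Put
\[
d=\min_{(x',t')\in S}\max\big(|x-x'|,|t-t'|^{\frac12}\big).
\]
The minimum is attained at some $z'\in S\cap\mathcal K$. If $r\ge d/8$, then
\begin{equation}\label{near}
C(z,r)\le9^3\,\widetilde C(z',9r)\le\min(\ep_1,\ep_2).
\end{equation}
If $r<d/8$, then $u$ is bounded in $Q_{d/2}(z)$, and $C(z,d/2)\le\ep_2$ by \eqref{near}. Proposition \ref{epsreg}(b) gives $C(z,r)\le\ep_1$ in this case too.

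Thus, for small $\rho$, Proposition \ref{allscales} applies in the cylinder of radius $\rho$ with top center $(x_*,\min(t_*+\rho^2/32,t_0))$. It shows that $u$ is bounded in a relative neighborhood of $z_*$. This contradicts $z_*\in S$. \qed

\subsection{Proof of Theorem \ref{T1}}

In case (i) we may lower $p$ so that $2/q+3/p=1$. The norm of $u$ in $L^qL^p(Q_r(z))$ is then invariant under scaling, and it tends to zero with $r$, uniformly in $z$. Proposition \ref{small}(a) and a covering give $u\in L^qL^\infty(Q_\rho)$.

In case (ii), \eqref{split} shows that $v(t)$ is locally bounded in $L^{3,\ell}$ for almost every $t$. By continuity in $L^2$ and Fatou's lemma, this holds for every $t$. Since $\ell<\infty$,
\[
\frac1r\int_{\Om_r(x)}|v(t)|^2\le c\|v(t)\|^2_{L^{3,\ell}(\Om_r(x))}\to0\qquad(r\to0).
\]
So $\theta=0$ everywhere, and $S$ is empty by Theorem \ref{T2}.

In both cases the statement on derivatives follows from Proposition \ref{tang}. \qed

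\appendix

\section{Proof of Proposition \ref{local}}\label{app}

Let $N=\|w\|_{L^aL^2(Q_1)}$, where $Q_1$ has top time $0$ and either lies in the interior or is centered on $\pa\Om$. It suffices to bound $w$ by $cN$ in $L^aL^\infty(Q_\kappa)$ for one fixed $\kappa>0$. Indeed, $Q_\rho$ is covered by $c(r/(r-\rho))^5$ such cylinders with radii comparable to $r-\rho$.

We treat a boundary point. After a rigid motion, $\Om_1=\{x_3>h(x')\}\cap B_1$ with $h$ smooth and small. Each estimate below holds on a smaller concentric ball or cylinder than the previous one. By mollification we may assume that $w$ is smooth in $t$ with values in $L^2$.

\subsection{The stationary problem}

Let $W,f\in L^2(\Om_1)$ satisfy $-\int W\cdot\De\varphi=\int f\cdot\varphi$ and $\int W\cdot\na\xi=0$ for all time independent test functions as in Definition \ref{def}. We claim that $W=0$ on $\pa\Om$ and that, locally, there is $P$ with
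\begin{equation}\label{stat}
-\De W+\na P=f,\qquad\|W\|_{H^2}+\|P\|_{H^1}\le c(\|f\|_2+\|W\|_2).
\end{equation}
By the local regularity of weak solutions \cite[Chapter IV]{G1}, it is enough to bound $\eta W$ in $H_0^1$ for $\eta\in C_c^\infty(B_{1/8})$.

Take a smooth domain $D$ with $\Om_{7/8}\subset D\subset\Om_1$, and $\eta_1\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$. For $G\in C^\infty(\overline D)$, solve
\[
-\De\Psi+\na\Pi=\Div G,\qquad\Div\Psi=0,\qquad\Psi|_{\pa D}=0 .
\]
Let $V$ solve the unforced Stokes problem in $D$ with $\Div V=\na\eta\cdot\Psi$ and $V|_{\pa D}=0$. These fields are smooth, and
\[
\|\Psi\|_{H^1}+\|\Pi\|_2+\|V\|_{H^2}\le c\|G\|_2 .
\]

The function $g=\na\eta_1\cdot V$ has mean zero and vanishes on $\pa\Om$. In the coordinates $y=(x',x_3-h(x'))$, put $g_1=\int g\,dy_1$ and $g_2=\int g_1\,dy_2$. Fix $\zeta\in C_c^\infty(-\frac14,\frac14)$ with integral $1$, and set
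\[
E=\Big(\int_{-\infty}^{y_1}(g-\zeta g_1),\ \ \zeta(y_1)\int_{-\infty}^{y_2}(g_1-\zeta g_2),\ \ \zeta(y_1)\zeta(y_2)\int_0^{y_3}g_2\Big).
\]
Pushed forward to the variables $x$, this field is smooth, vanishes on $\pa\Om$ and outside $B_{3/4}$, and satisfies $\Div E=g$ and $\|E\|_{H^2}\le c\|G\|_2$. Hence $\varphi=\eta\Psi-\eta_1V+E$ is a test field. Using $\varphi$ and $\xi=\eta\Pi$, we obtain
\[
\int\eta W\cdot\Div G=\int f\cdot\varphi+\int W\cdot\big(2\na\eta\cdot\na\Psi+\Psi\De\eta-\Pi\na\eta-\De(\eta_1V-E)\big).
\]
The right side is at most $c(\|f\|_2+\|W\|_2)\|G\|_2$. Since $G$ need not vanish on $\pa D$, this bounds $\eta W$ in $H_0^1(D)$, and \eqref{stat} follows.

Applying \eqref{stat} and higher order regularity to the time derivatives of $w$, we see that $w$ is smooth up to $\pa\Om$. It remains to prove the bounds.

\subsection{Integration in time}

Fix $\mu\in C_c^\infty(-\frac12,0)$ with integral $1$, and put
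\[
\bar w=\int\mu(\tau)w(\tau)\,d\tau,\qquad W(t)=\int\mu(\tau)\int_\tau^tw(s)\,ds\,d\tau .
\]
The field $\bar w$ solves the stationary problem with force $\int\mu'w\,d\tau$. That force solves it with force $\int\mu''w\,d\tau$, and so on. So all derivatives of $\bar w$ are locally bounded by $cN$. Integrating the equation for $w$ in time and using \eqref{stat}, we find
\begin{equation}\label{W}
W_t=w,\qquad W_t-\De W+\na P=\bar w,\qquad\De P=0,
\end{equation}
with $\|W\|_{L^aH^2}+\|P\|_{L^aH^1}\le cN$ locally.

The pressure in \eqref{W} is controlled, so we may use the known local estimate for the Stokes system with force $f$ and the no-slip condition (see \cite{SSh,VS}). For $1<b<\infty$ it reads
\begin{equation}\label{VS}
\big\||W_t|+|\na^2W|+|\na P|\big\|_{L^bL^6}\le c\big(\|f\|_{L^bL^6}+\|W\|_{L^bH^1}+\|P\|_{L^bL^2}\big),
\end{equation}
where the left side is taken over a smaller cylinder. We take $b=a$ if $a<\infty$, and $b=6$ if $a=\infty$.

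The fields $X_j=\pa_j+(\pa_jh)\pa_3$, $j=1,2$, are divergence free and tangent to $\pa\Om$. So $W^j=X_j\cdot\na W-W\cdot\na X_j$ is divergence free and vanishes on $\pa\Om$. It solves the Stokes system with pressure $X_jP$ and a force bounded by
\[
c\big(|\bar w|+|\na\bar w|+|W|+|\na W|+|\na^2W|+|\na P|\big).
\]
A second use of \eqref{VS} bounds $W^j_t$, $\na^2W^j$ and $\na X_jP$ by $cN$ in $L^bL^6$.

Let $m(t)$ be the supremum of $|\na P(\cdot,t)|$ over a small $\Om_\rho$. We claim that
\begin{equation}\label{m}
\|m\|_{L^a}\le cN .
\end{equation}
Let $a<\infty$. The bounds on $\na X_jP$ and the equation $\De P=0$ control $P$ in $L^aW^{2,6}$, which gives \eqref{m}.

Let $a=\infty$. The parabolic Sobolev embedding bounds $\na W$ and $\na W^j$ in $L^\infty C^{1/6}$. On $\pa\Om$, with unit normal $n$, we have $\pa_nP=-n\cdot\curl(\curl W)$. This expression involves only tangential derivatives of $\curl W$, so it is bounded by $cN$ in $L^\infty C^{1/6}$. Schauder's estimate for the Neumann problem and the bound on $P$ in $L^\infty H^1$ give \eqref{m}.

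\subsection{Conclusion}

By \eqref{W}, the field $H=w+\na P$ equals $\De W+\bar w$. Hence $H_t=\De w=\De H$, and $H=\na P$ on $\pa\Om$.

Take a smooth domain $D$ with $\Om_{\rho/2}\subset D\subset\Om_\rho$, and $\chi\in C_c^\infty(B_{\rho/2})$ equal to $1$ on $B_{\rho/4}$. Let $H_1$ be caloric in $D\times(-\rho^2,0)$, with zero initial value and boundary value $\chi\na P$. Put $d=\operatorname{dist}(x,\pa D)$. The Poisson kernel of the heat equation in $D$ is at most $cd\,\tau^{-5/2}e^{-|x-y|^2/(c\tau)}$ (see \cite{Z}). Extending $m$ by zero, we get
\[
|H_1(x,t)|\le c\int_0^\infty\frac d{\tau^{3/2}}e^{-\frac{d^2}{c\tau}}\,m(t-\tau)\,d\tau\le c\,\mathcal Mm(t),
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. By \eqref{m}, $\|H_1\|_{L^aL^\infty}\le cN$. The caloric field $H-H_1$ vanishes on $\pa\Om\cap B_{\rho/4}$. It is therefore locally bounded by a multiple of its $L^1$ norm, which is at most $cN$. This proves the estimate for $w=H-\na P$.

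If $\Om=\R^3_+$, then $X_j=\pa_j$ commutes with \eqref{W}. By induction on $k$, the bounds \eqref{VS} and \eqref{m} hold for $\na'^kW$ and $\na'^kP$, and the last step applies to $\na'^kH$. In an interior cylinder, \eqref{W} shows directly that $P$ is harmonic and $H$ is caloric. Interior estimates then bound all spatial derivatives of $w=H-\na P$ in $L^aL^\infty$. \qed

\end{document}
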